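\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\WF}{\operatorname{WF}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\stm}[2]{\medskip\noindent{\bf #1.} {\it #2}\medskip}

\begin{document}

\begin{center}
{\Large\bf Enhancing the Rate of Chaotic Mixing without Bound}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove that the rate at which a smooth ensemble spreads over a chaotic
attractor can be raised without bound by arbitrarily small changes of one
parameter. The result holds for generic families of maps with a mixing
hyperbolic attractor, in any dimension. Finitely many kicks, common to all
trajectories, give any prescribed exponential rate. Kicks occupying a vanishing
fraction of the time make the mixing faster than every exponential. The ensemble
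converges to exactly the natural measure of the uncontrolled system. We also
treat contact Anosov flows, and find the best rate that a control of finite
duration can guarantee for geodesic flows on hyperbolic surfaces.
\end{abstract}

PACS No. 05.45.-a
\newpage

Combustion, chemical reaction and convective heat transport are often limited by
mixing, and the stirring in such processes is often chaotic \cite{O}. It is
natural to ask how much can be gained by small adjustments of a parameter. Gupte
and Amritkar \cite{GA} changed a parameter whenever a trajectory entered a region
of weak stretching. They found numerically that a cloud of initial conditions
then spreads faster over a slightly altered attractor. For the Lorenz system the
Lyapunov exponent rose by about one half, with the control on for a third of the
time. An adaptive scheme followed \cite{RSG}. Later work treats the evolving
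density directly, by optimising local stochastic perturbations \cite{FGW} or by
finding the small perturbation which moves the slowest eigenvalue of the transfer
operator the most \cite{FS}. The gain in rate in the latter approach is of first
order in the perturbation. In this paper we give a mechanism whose gain is
unlimited, however small the perturbation is.

A density relaxes on a chaotic attractor as a sum of decaying modes, the Ruelle
resonances. A small parameter change can barely move the resonances. It can,
however, cancel the amplitudes of the slow modes once these have become small.
Our procedure is to wait, remove the slowest modes by a short burst of kicks, wait
again, and remove more. The removal of slow modes is familiar from the Mpemba
effect \cite{Mp}, and the alternation of control and free decay is due to Lebeau
and Robbiano \cite{LR}. For parabolic equations, accelerated and even
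superexponential relaxation under a scalar control is known \cite{BKP}. A
deterministic system lacks the smoothing used there. Its natural measure is
usually singular, and its transfer operator is not norm continuous in the
parameter. The main difficulty is to show that one parameter, acting on such a
measure, can still reach every mode. To our knowledge, unlimited enhancement by
small parameter changes has not been obtained before for deterministic chaos.

Consider the system $x_{n+1}=f_{u_n}(x_n)$, where $f_u$, $|u|\le1$, is a $C^\infty$
family of diffeomorphisms of a closed manifold $M$. Here $u$ is the departure of the
parameter from its working value, and $f=f_0$. We assume that $f(\overline U)\subset U$
for a connected open set $U$, and that the attractor $\Lambda=\bigcap_{n\ge0} f^n(U)$ is
uniformly hyperbolic, topologically mixing and not a single point. Examples are the
Smale--Williams and Plykin attractors, transitive Anosov maps, and the stroboscopic
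maps of certain forced oscillators \cite{K}. Replacing $U$ by $f^k(U)$, we take $U$ as
close to $\Lambda$ as needed.

An {\it ensemble} is a smooth probability density $\rho_0$ with compact support in
$U$, for instance a small cloud of initial conditions. It evolves by
$\rho_{n+1}=L_{u_n}\rho_n$, where $L_u$ is the push-forward by $f_u$ and $L=L_0$.
Thus all trajectories feel the same parameter, as in a vessel with a single
stirrer. Without control, $\rho_n$ converges weakly to the natural (SRB) measure
$\nu$ of $f$ \cite{B}. Writing $\la\psi,\rho\ra=\int\psi\rho$, we define the rate of
mixing as
\begin{equation}
{\cal R}=\inf_{\psi\in C^\infty}\ \liminf_{n\to\infty}\
-\frac1n\ln|\la\psi,\rho_n-\nu\ra| .
\label{rate}
\end{equation}

\stm{Theorem 1}{For a residual set of such families in the $C^\infty$ topology,
namely those satisfying condition (\ref{C}) below, the following hold for every
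ensemble and every $\epsilon>0$, with $\sum_n|u_n|\le\epsilon$ in each case.

(a) For every finite $R$ there is a control with ${\cal R}\ge R$ which is nonzero at
no more than $d$ consecutive steps. The number $d$ depends only on $f$ and $R$.

(b) There is a control with ${\cal R}=\infty$ which is nonzero only on a set of times
of density zero.

(c) For every finite $R$ there is a smooth observable $\varphi$, independent of the
ensemble and of $\epsilon$, such that the feedback $u_n=\la\varphi,\rho_n\ra$,
switched on at any sufficiently late time, gives ${\cal R}\ge R$.}

To set up the control we need spaces on which the modes are eigenvectors. We use
a standard construction \cite{BT}, and recall it in order to have estimates
uniform in the map. Extend the unstable and stable bundles $E^u,E^s$ continuously
to a neighbourhood of $\Lambda$. Let $|\xi|_u,|\xi|_s$ be the norms of the
restrictions of a covector $\xi$ to them, and let $F\xi=(Df)^{-T}\xi$. In an adapted
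metric, $|F\xi|_u\le\kappa_0|\xi|_u$ and $|F\xi|_s\ge\kappa_0^{-1}|\xi|_s$ on $\Lambda$,
with $\kappa_0<1$. Fix $\kappa_0<\kappa<1$ and $\kappa_0/\kappa<c<1$, and define the cones
$\Gamma=\{|\xi|_s\le|\xi|_u\}$ and $\Gamma'=\{|\xi|_s<c|\xi|_u\}$. If $\omega$ is a smooth,
even, homogeneous function close to $\max(|\xi|_u,|\xi|_s)$, then for $\xi\ne0$
\begin{equation}
F^{-1}\Gamma\subset\Gamma',\qquad
\omega\circ F<\kappa\,\omega\ \text{ on }F^{-1}\Gamma,\qquad
\omega<\kappa\,\omega\circ F\ \text{ off }\Gamma' .
\label{cones}
\end{equation}
By continuity these relations hold near $\overline U$, and for all maps $g$ close to $f$.

Let $A$ be a real pseudodifferential operator of order zero, with symbol in $[0,1]$,
microsupported in $\Gamma$ and microlocally the identity on $\Gamma'$ near $\overline U$.
Let $W$ be real, positive and invertible with principal symbol $\omega$. For positive
integers $p,q$, let $H^{p,q}$ be the completion of $C_c^\infty(U)$ in the norm
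$\|v\|_{p,q}=\|W^pAv\|_{L^2}+\|W^{-q}v\|_{L^2}$. This is a reflexive space of
distributions, compactly embedded in $H^{p-1,q+1}$. For every $N$ and all $g$ near
$f$ in $C^\infty$,
\begin{equation}
\|L_gv\|_{p,q}\le C_0\,\kappa^{\min(p,q)}\|v\|_{p,q}+C_{p,q,N}\|v\|_{H^{-N}},
\label{LY}
\end{equation}
where $C_0$ does not depend on $p,q$.

Indeed, by the change of variables formula for symbols and (\ref{cones}), we have,
up to smoothing operators,
\[
L_g^{-1}W^pAL_g=B_1W^pA,\qquad L_g^{-1}W^{-q}L_g(1-A)=B_2W^{-q}.
\]
Here $B_1,B_2$ have order zero and principal symbols bounded by $\kappa^p,\kappa^q$.
Up to smoothing operators, their $L^2$ norms are at most twice these bounds. The
remaining term is at most $C\|Av\|_{H^{-q}}$, which is absorbed by interpolation
between $H^p$ and $H^{-N}$. Since $L_g$ is bounded on $L^2$, (\ref{LY}) follows. The
same factorisation shows that $DL_g:H^{p,q}\to H^{p-k,q+k}$ is bounded for any
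differential operator $D$ of order $k$. The derivative $\partial_u^kL_u$ has this form.

By Hennion's theorem \cite{H}, (\ref{LY}) bounds the essential spectral radius of $L$
by $C_0\kappa^{\min(p,q)}$. The eigenvalues outside this radius are the resonances.
They and their projectors are the poles and residues of
$\sum_n z^{-n-1}\la\psi,L^n\rho\ra$, and so do not depend on $p,q$. Hence each
generalised eigenvector belongs to, and each projector is continuous on, all
$H^{p,q}$ with $\min(p,q)$ large. As $L^n\rho\to\nu$ for every ensemble, $1$ is a
simple resonance with eigenvector $\nu$, and all the others have $|z|<1$. If $r$ is
their largest modulus, the uncontrolled rate of a typical ensemble is $R_0=-\ln r$.

Given $0<\theta<1$, we take $p$ large and write $\|\cdot\|$ for the norm of $H^{p,p}$
and $\|\cdot\|_-$ for the weaker norm of $H^{p-1,p+1}$. Let
$X=\partial_uf_u|_{u=0}\circ f^{-1}$ and $b=-\dv(X\nu)$. The above estimates give,
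with $\eta<\theta$,
\begin{equation}
\begin{gathered}
\|L_uv\|\le\eta\|v\|+C\|v\|_-,\qquad \|(L_u-L)v\|_-\le C|u|\,\|v\|,\\
\|L_u\nu-\nu-ub\|\le Cu^2 .
\end{gathered}
\label{est}
\end{equation}
We call the family {\it controllable} if a kick excites every mode, that is, if
\begin{equation}
\ell(b)\ne0\quad\text{for every left eigenvector $\ell$ of every resonance $z\ne1$.}
\label{C}
\end{equation}
We first prove (a)--(c) under this condition, and show afterwards that it is generic.

Let $\Pi$ be the projector on the resonances with $\theta\le|z|<1$. Let $E$ be its real
range and $d=\dim E$. The vectors $\Pi b,L\Pi b,\dots,L^{d-1}\Pi b$ form a basis of $E$.
Otherwise they would span a proper invariant subspace, whose annihilator would
contain a left eigenvector, contrary to (\ref{C}). (This is the Hautus test
\cite{S}.) For a deviation $v=\rho-\nu$ we choose a {\it burst}
${\bf u}=(u_1,\dots,u_d)$ by solving
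\begin{equation}
\Pi\,L_{u_d}\cdots L_{u_1}(\nu+v)=0 .
\label{burst}
\end{equation}
The left side is $C^1$ in $({\bf u},v)$, because $\Pi$ is continuous on the weaker
spaces in which the first two derivatives lie. It vanishes at $(0,0)$, where its
derivative in $u_j$ is $L^{d-j}\Pi b$. By the implicit function theorem,
(\ref{burst}) has an exact solution with $|{\bf u}|\le C\|v\|$ whenever $\|v\|$ is
small. In any one of our norms, the deviation during the burst is at most a constant
times the sum of its initial size and $|{\bf u}|$.

For (a), take $\theta=e^{-R}$. Without control $\|\rho_n-\nu\|\to0$, so a late enough
burst exists and is as small as we please. After it the deviation has zero mass and
lies in $\ker\Pi$. On this subspace $L$ has spectral radius less than $\theta$, which
proves (a).

For (b), put $\theta_k=e^{-k}$, with corresponding $\Pi_k$, $d_k$ and norms
$\|\cdot\|_k$ of increasing index $p$. Start with a burst for $\Pi_1$ of total size
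at most $\epsilon/2$. Suppose that the $k$th burst has left $v_n=\rho_n-\nu$ in
$\ker\Pi_k$. Since $\rho_n$ is smooth, $v_n$ belongs to all our spaces. Free evolution
then gives
\[
\|v_n\|_j=o(\theta_j^n)\quad(j\le k),\qquad \|v_n\|_{k+1}=o(\theta_k^n).
\]
A burst for $\Pi_{k+1}$ begun at time $N$ therefore has size $o(\theta_k^N)$. During
it, $\|v_n\|_j=o(\theta_j^N)$ for $j\le k$. After it the deviation lies in
$\ker\Pi_{k+1}\subset\ker\Pi_j$. Hence, if no further burst is applied,
\[
\max_{j\le k}\ \sup_{n\ge N}\ \theta_j^{-n}\|v_n\|_j\longrightarrow0\qquad(N\to\infty).
\]
Choose $N=N_{k+1}$ so large that this quantity is at most $1$, that the burst has total
size at most $2^{-k-1}\epsilon$, and that $N\ge(k+1)(d_1+\dots+d_{k+1})$. The last
condition makes the fraction of controlled steps tend to zero. The bound obtained at
each stage is valid until the next burst begins, when the next bound takes over. Thus
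$\|v_n\|_j\le e^{-jn}$ for every $j$ and all $n\ge N_{j+1}$, which proves (b).

For (c), take $\theta=e^{-R}$ again. Since $\Pi b$ is a cyclic vector, the pole
placement theorem \cite{S} gives a real functional $\varphi_0$ on $E$ such that
$v\mapsto Lv+\varphi_0(v)\Pi b$ is nilpotent on $E$. On the zero-mass part of the weak
space, the operator $v\mapsto Lv+\varphi_0(\Pi v)b$ is block triangular and has spectral
radius less than $\theta$. Smooth observables separate the points of this reflexive
space, so they are dense in its dual. By upper semicontinuity of the spectral radius,
there is a smooth $\varphi$ for which $Tv=Lv+\la\varphi,v\ra b$ also has spectral radius
less than $\theta$. Subtract a constant to make $\la\varphi,\nu\ra=0$, and pass to an
equivalent weak norm with $\|Tv\|_-\le\theta'\|v\|_-$, $\theta'<\theta$. Under the
feedback,
\[
v_{n+1}=Tv_n+(L_{u_n}-L)v_n+O(u_n^2),\qquad |u_n|\le C\|v_n\|_- .
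\]
By (\ref{est}), the quantity $V_n=\|v_n\|_-+\gamma\|v_n\|$ satisfies
\[
V_{n+1}\le(\theta'+C\gamma+C\|v_n\|)\,\|v_n\|_-+\gamma\eta\|v_n\| .
\]
Fix $\gamma>0$ with $\theta'+C\gamma<\theta$. Once $V_n$ is small we have
$V_{n+1}\le\theta V_n$, so it stays small and decays geometrically. This proves (c).

An expanding map of the circle provides an example in which (\ref{C}) can be checked
by hand. For such maps (\ref{est}) is classical in ordinary Sobolev spaces, and the
proofs of (a)--(c) are unchanged. Let
\[
e^{if(x)}=B(e^{ix}),\quad B(\zeta)=\zeta\,\frac{\zeta+a}{1+\bar a\zeta},\qquad
f_u(x)=f(x)+2u\arg\bigl(1-\tfrac12e^{if(x)}\bigr),
\]
where $\frac12<|a|<1$ and $(\arg a)/\pi$ is irrational. The natural measure is uniform.
The resonances other than $1$ are $a^k$ and $\bar a^k$, $k\ge1$, and they are simple
\cite{SBJ}. The Poisson kernels $P_\zeta$ obey $LP_\zeta=P_{B(\zeta)}$, and
differentiation gives $b=P_{1/2}-P_0$.

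If $\ell$ is a left eigenvector, then $h(\zeta)=\ell(P_\zeta)$ is a nonzero harmonic
function with $h(0)=0$ and $h\circ B=zh$. By Koenigs' theorem it is a multiple of
$\sigma^k$ or $\bar\sigma^k$, where $\sigma=\lim a^{-n}B^{\circ n}$ vanishes only at points
whose orbit hits $0$. By the Schwarz lemma the orbit of $\frac12$ stays in
$|\zeta|\le\frac12$, where the only zero of $B$ is $0$. Hence $\ell(b)=h(\frac12)\ne0$,
and the family is controllable. The free rate $R_0=-\ln|a|$ can be arbitrarily small.
Two kicks raise it to at least $2R_0$, $2k$ kicks to at least $(k+1)R_0$, and repeated
bursts to infinity (see Table I).

Controllability is not special to this example. The next result completes the proof
of Theorem 1.

\stm{Theorem 2}{For each $\theta>0$, the families for which every resonance with
$\theta\le|z|<1$ is simple and has $\ell(b)\ne0$ form an open and dense set.}

Call $f$ {\it nondegenerate} if it has a periodic point $O\in\Lambda$, of period $\tau$
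say, with two properties. First, the multipliers of $O$ are multiplicatively
independent. By Sternberg's theorem \cite{St} there are then $C^\infty$ coordinates near
$O$ in which $f^\tau(x,y)=(K^{-1}x,Sy)$, with $K$ and $S$ linear contractions. Second,
$\Lambda$ contains a point $(0,y^0)$ such that no component of $y^0$ in a complex
eigenbasis of $S$ vanishes.

Nondegenerate maps are dense. The multipliers can be adjusted by a perturbation near
$O$. Next take a homoclinic point of $O$ on $x=0$; such points lie in $\Lambda$. Perturb
$f$ near one of its preimages, away from the rest of its orbit and from a small
linearising neighbourhood of the orbit of $O$. This moves the piece of unstable
manifold through the point in any desired direction and leaves the coordinates
unchanged.

\stm{Lemma}{Let $f$ be nondegenerate, and let $e$ and $\ell$ be right and left
eigenvectors of a resonance $z\ne1$. Then $\ell(\dv(Ye))\ne0$ for some smooth vector
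field $Y$. The same holds with $\nu$ in place of $e$.}

Suppose that $\ell(\dv(Ye))=0$ for all $Y$. Choose a smooth $\psi$ with
$\la\psi,e\ra\ne0$, and replace $Y$ by $\psi\,(f^{-n})_*Y$. Using $\ell L^n=z^n\ell$ we get
$\ell(\dv(YL^n(\psi e)))=0$. Since $L^n(\psi e)\to\la\psi,e\ra\nu$, it follows that
\begin{equation}
\ell(\dv(Y\nu))=0\quad\text{for all }Y.
\label{blind}
\end{equation}
It thus suffices to show that (\ref{blind}) forces $\ell=0$. We first show that $\ell$
vanishes to infinite order on the attractor.

We use the rules for multiplying and restricting distributions with transversal wave
front sets \cite{Ho}. As $\ell$ is continuous on $H^{p,q}$ for all large $q$, we have
$\WF(\ell)\subset\Gamma$. As $A\nu$ is smooth, $\WF(\nu)$ avoids $\Gamma'$. Over $\Lambda$ both
sets are invariant under $F$, so there the covectors of $\WF(\ell)$ annihilate $E^s$ and
those of $\WF(\nu)$ annihilate $E^u$. Let $h$ be a first partial derivative of $\ell$ in
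the coordinates $(x,y)$. The product $h\nu$ is defined near $O$. By mollifying $\nu$ one
sees that (\ref{blind}) gives $h\nu=0$.

Test this identity against $\chi(x)\phi(S^{-n}y)$, with $\chi,\phi$ supported near zero.
By invariance, $\nu(x,S^ny)$ is a constant multiple of $\nu(K^nx,y)$. Therefore
\begin{equation}
I(K^n,S^n)=0,\qquad
I(K',S')=\int\chi(x)\phi(y)\,h(x,S'y)\,\nu(K'x,y)\,dx\,dy .
\label{I}
\end{equation}
The function $I$ is $C^\infty$ for small matrices $K',S'$. To see this, let
$G_1=\chi(x)h$ and $G_2=\phi(y)\nu$, each cut off near zero in the other variable.
Up to a constant,
\[
I(K',S')=\int\widehat G_1(-K'^T\xi,\xi')\,\widehat G_2(\xi,-S'^T\xi')\,d\xi\,d\xi' .
\]
All derivatives of both factors are polynomially bounded. By the wave front
conditions, those of the first factor decay rapidly where $|\xi'|\ge|\xi|$, and those of
the second where $|\xi|\ge|\xi'|$. We may therefore differentiate under the integral
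any number of times.

Let $k_i,s_i$ be the eigenvalues of $K,S$, and use complex eigencoordinates. Taylor's
formula turns (\ref{I}) into the asymptotic expansion
\[
0\sim\sum_{\alpha,\beta}\frac{(s^\alpha k^\beta)^n}{\alpha!\,\beta!}\,
\la\partial_y^\alpha h(\cdot,0),x^\beta\chi\ra\,
\la\partial_x^\beta\nu(0,\cdot),y^\alpha\phi\ra .
\]
The numbers $s^\alpha k^\beta$ are distinct, and a high enough truncation leaves a
remainder smaller than any given exponential. So every coefficient vanishes.

Now take $\beta=0$. The measure $\nu$ has support $\Lambda$ and positive smooth densities on
unstable leaves. Hence $\nu(0,\cdot)$ is a positive measure whose support contains $y^0$,
which we may bring close to zero by iteration. Let $\phi$ be $\overline{y^\alpha}$ times a
nonnegative bump at $y^0$. The last bracket is then positive, so
$\partial_y^\alpha h(\cdot,0)=0$ for every $\alpha$.

Thus all derivatives of $\ell$ of positive order restrict to zero on the local unstable
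manifold of $O$. The restriction of $\ell$ itself is a constant, which is zero because
$z^\tau\ne1$. The relation $\ell\circ f=z\ell$ extends this to the whole unstable manifold
of $O$, which is dense in $\Lambda$. Local unstable leaves vary continuously in $C^\infty$,
and their conormals avoid $\Gamma$, so the restrictions vary continuously. Hence $\ell$ and
all its derivatives restrict to zero on every unstable leaf of $\Lambda$.

Finally let $\rho\in C_c^\infty(U)$, and slice it into discs tangent to a narrow unstable
cone. The usual graph transform and distortion estimates \cite{B,BT} express $L^n\rho$ as
a superposition, of bounded total weight, of densities on discs of fixed size. These
discs and densities are bounded in each $C^j$, uniformly in $n$. Each disc is a graph of
height $O(\kappa^n)$ over an unstable leaf of $\Lambda$. By interpolation, the graph function
is $O(\kappa^{n/2})$ in each $C^j$.

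Multiply the graph function by $t\in[0,1]$, and pair the resulting density with $\ell$.
The conormals of these discs stay away from $\Gamma$. The pairing is therefore smooth in
$t$, and its $k$th derivative is bounded by a constant times the $k$th power of some $C^j$
norm of the graph function. At $t=0$ the pairing vanishes with all its derivatives.
Taylor's formula gives
\[
z^n\ell(\rho)=\ell(L^n\rho)=O(\kappa^{nk/2})\quad\text{for every }k.
\]
Since $z\ne0$, we get $\ell(\rho)=0$. This proves the Lemma.

To deduce Theorem 2 we use the stability theorem of Keller and Liverani \cite{KL}. Its
hypotheses follow from (\ref{LY}) and the first two estimates in (\ref{est}), which hold
for any small perturbation of $f$. It states that the projector inside a contour avoiding
the spectrum, and lying outside the essential radius, has locally constant rank and varies
continuously as an operator from the strong to the weak space. As $p$ and $q$ are at our
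disposal, $\nu$ and $b$ vary continuously too. This gives openness.

For density we adapt the splitting argument of Klopp and Zworski, which J\'ez\'equel has
used for expanding maps \cite{KZ}. Start from any open set of maps. Lower $\theta$ slightly
and shrink the set so that no resonance lies on $|z|=\theta$. The number of distinct
resonances outside this circle is locally bounded and lower semicontinuous, so it is
constant on a smaller open set. There no resonance splits.

Let $P$ be the projector of one resonance $z$ of a map $f$ in this set, let $E_z$ be its
range, and let $P_g$ be its continuation to nearby maps. The matrix
\[
T_g=(PP_g|_{E_z})^{-1}PP_gL_g|_{E_z}
=L|_{E_z}+(PP_g|_{E_z})^{-1}PP_g(L_g-L)|_{E_z}
\]
is conjugate by $P_g$ to $L_g$ on the range of $P_g$, and is continuous at $f$. Hence the
size $k$ of the largest Jordan block is lower semicontinuous. Shrink the set again to
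make $k$ constant for each resonance, and choose $f$ in it nondegenerate.

Let $g_t$ be $f$ followed by the time-$t$ flow of a field $Y$. Then
$T_{g_t}=T_f+tV+o(t)$, with $Ve=-P\dv(YLe)$. Its only eigenvalue $z_t$ is its normalised
trace, and $(T_{g_t}-z_t)^k=0$. Differentiate at $t=0$ and multiply on the left by
$Q^{k-1}$, where $Q=T_f-z$. This gives
\[
Q^{k-1}(V-\dot z)Q^{k-1}=0 .
\]
If $k\ge2$, take nonzero eigenvectors of the form $e=Q^{k-1}e'$ and $\ell=\ell'Q^{k-1}P$.
If $k=1$ and $\dim E_z\ge2$, take eigenvectors with $\ell(e)=0$. In both cases
$\ell(Ve)=-z\,\ell(\dv(Ye))$ vanishes for every $Y$, contrary to the Lemma. So the resonances
of $f$ with $\theta\le|z|<1$ are simple.

By the Lemma again, each of the finitely many conditions $\ell(\dv(X\nu))=0$ defines a
proper closed subspace of vector fields. We avoid them all by composing $f_u$ with the
time-$u$ flow of a suitable small field. Any small change of $f_0$ extends to a small
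change of the family, so Theorem 2 follows.

The procedure carries over to autonomous flows, where a finite limit appears. Consider
$\dot x=X_0+\sum_{i=1}^m u_i(t)X_i$, where $X_0$ generates a contact Anosov flow with
invariant volume $\nu$ and transfer operator $L^t$. Define ${\cal R}$ by (\ref{rate}) in
continuous time, and put $b_i=-\dv(X_i\nu)$. Let
$\lambda=\liminf_{t\to\infty}t^{-1}\inf_x\ln J^u_t(x)$, with $J_t^u$ the unstable Jacobian.
The following facts are known for $R<\lambda/2$ \cite{NZ}. There are finitely many nonzero
resonances $s$ with ${\rm Re}\,s\ge-R$. If $\Pi$ is their projector, then for every ensemble
$\rho$ and smooth $\psi$
\begin{equation}
\la\psi,L^t\rho-\nu\ra=\la\psi,L^t\Pi\rho\ra+O(e^{-Rt}).
\label{flow}
\end{equation}
The components of $\Pi$ are distributions whose wave front sets annihilate the stable and
flow directions.

\stm{Theorem 3}{(a) Let $R<\lambda/2$, and suppose that no left eigenvector of these
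resonances annihilates all the $b_i$. Then for every ensemble and every $\epsilon>0$ some
control of amplitude at most $\epsilon$, lasting for unit time, gives ${\cal R}\ge R$. The
hypothesis holds for an open dense set of $(X_1,\dots,X_m)$ if $m$ is at least the largest
multiplicity of these resonances.

(b) For the geodesic flow on a closed oriented surface of curvature $-1$, such a control
gives ${\cal R}\ge\frac12$ if the hypothesis holds for all $R<\frac12$. This is optimal:
whatever $X_1,\dots,X_m$ are, there is a residual set of ensembles for which no bounded
control of finite duration gives ${\cal R}>\frac12$.}

For (a), let $\Phi_u$ be the flow map produced by a control $u$ on $[0,1]$. The derivative of
$\Pi(\Phi_u)_*\nu$ at $u=0$ is $u\mapsto\sum_i\int_0^1u_i(t)L^{1-t}\Pi b_i\,dt$. It is onto
the range of $\Pi$ by the Hautus test. Restrict $u$ to a finite-dimensional space of smooth
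controls on which it is invertible. For small $u$, the distributions $\ell\circ\Phi_u$, with
$\ell$ a component of $\Pi$, and their $u$-derivatives are uniformly smooth outside a narrow
cone which avoids the conormals of unstable leaves. Let $A$ be microlocally the identity
near this cone and microsupported away from those conormals.

The density $L^t\rho_0$ is a superposition, of bounded weight, of uniformly smooth densities
on unstable discs. Integration by parts along the discs shows that $AL^t\rho_0$ is bounded
in $C^\infty$. It converges weakly to $A\nu$, and hence in $C^\infty$. The part
$(1-A)L^t\rho_0$ converges weakly and meets only a bounded set of smooth test functions.
Thus $u\mapsto\Pi(\Phi_u)_*L^t\rho_0$ converges in $C^1$ to $u\mapsto\Pi(\Phi_u)_*\nu$. For
large $t$ it therefore has a zero, which tends to $u=0$. Apply this control at time $t$ and
then use (\ref{flow}). The last assertion of (a) holds because each $b_i$ can be any smooth
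density of zero mass, while the left eigenvectors vanish on $\nu$.

For (b) we use the known spectrum \cite{DFG}. Here $\lambda=1$. The nonzero resonances with
${\rm Re}\,s>-\frac12$ are $-\frac12+(\frac14-\mu)^{1/2}$, where $\mu$ runs over the finitely many
Laplace eigenvalues in $(0,\frac14)$. One burst removes them all. The gain can be large,
since the lowest such eigenvalue is arbitrarily small on a surface with a thin separating
neck.

For optimality, let $\phi_1,\phi_2,\dots$ be the real orthonormal eigenfunctions with
eigenvalues $\mu_j>\frac14$; by Weyl's law $\mu_j=O(j)$. Each gives a left eigenvector $\ell_j$
with ${\rm Re}\,s=-\frac12$. It is a horocycle-invariant distribution whose Fourier components
in the fibre angle all have unit norm, the zeroth being $\phi_j$ \cite{DFG}. So
$\ell_j(\phi_k)=\delta_{jk}$ and $\|\ell_j\|_{H^{-1}}\le C$. Let ${\cal K}_T$ be the set of
time-$T$ maps produced by controls with $|u_i|\le T$. It is compact in $C^\infty$, by weak
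compactness of the controls. If a bounded control of finite duration gives
${\cal R}>\frac12$, the Laplace transforms of the subsequent correlations have no poles on
${\rm Re}\,s=-\frac12$. Then, for some integer $T$, the ensemble lies in
\[
Z_T=\{\rho:\ \text{there is $\Phi\in{\cal K}_T$ with $\ell_j(\Phi_*\rho)=0$ for all $j$}\}.
\]
This set is closed in $H^k$ for $k\ge2$. We show that it has no interior among the ensembles.

On a time interval of length $h$ the flow map is determined, up to $O(h^{n+1})$ in $C^3$, by
the iterated integrals of the controls of order at most $n$ (the Chen--Fliess expansion
\cite{Fl}). Rounding these to multiples of $h^{n+1}$ gives an $O(h^n)$-net in ${\cal K}_T$ with
$\exp(O(h^{-1}\ln h^{-1}))$ elements. Take $h$ of order $J^{-1/2}$ and $n$ large. For any
fixed $q$ this yields a $J^{-q}$-net with $e^{o(J)}$ elements.

If $Z_T$ had an interior point $\rho_0$, it would contain all functions of unit mass in some
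$H^k$ ball about $\rho_0$, with $k\ge2$. Let $\rho=\rho_0+(1-\Delta)^{-q/2}w$, where $\Delta$ is a
Laplacian on the three-dimensional phase space, $w$ is white noise with its constant mode
removed, and $q=k+2$. Then $\rho$ lies in the ball with positive probability.

For fixed $\Phi\in{\cal K}_T$, the Gaussian vector $({\rm Re}\,\ell_j(\Phi_*\rho))_{j\le J}$ has
covariance at least $cJ^{-q}$ times the identity. Indeed, for real $c_j$, the functional
$\sum c_j{\rm Re}\,\ell_j\circ\Phi_*$ takes the value $\sum c_j^2$ on $\Phi_*^{-1}\sum c_j\phi_j$,
which has zero mass and $H^q$ norm at most $CJ^{q/2}(\sum c_j^2)^{1/2}$. So the probability
that all $J$ components are at most $CJ^{-q}$ in size is at most $(C'J^{-q/2})^J$. But if
$\rho$ is in the ball, this event occurs for some $\Phi$ in the net. The ball thus has
probability at most $e^{o(J)}(C'J^{-q/2})^J\to0$, a contradiction. Baire's theorem completes
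the proof.

An enhancement of mixing is of most use if the final state is left intact. In Theorems 1
and 3 the ensemble converges to $\nu$ itself. The limiting state therefore has exactly the
support, dimension and Lyapunov exponents of the free system. In particular, faster mixing
does not require a larger Lyapunov exponent.

The procedure has a waiting period, uses knowledge of the ensemble, and needs kicks which
move $\nu$. None of these features can be removed.

\stm{Theorem 4}{Consider any family of maps as above, with any number of parameters.

(a) For each ensemble and smooth $\psi$ there is a $C$ such that, for small $\epsilon$, every
control with $|u_n|\le\epsilon$ gives $|\la\psi,\rho_n-L^n\rho_0\ra|\le C\epsilon$ for all $n$.

(b) Let $R_0<\infty$ and $\delta>0$. There are $\epsilon>0$ and two ensembles such that no single
sequence with $|u_n|\le\epsilon$ gives ${\cal R}>R_0+\delta$ for both. If all the $f_u$ preserve
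one smooth volume, there is an ensemble for which no such sequence gives
${\cal R}>R_0+\delta$.}

For (a), probability measures are bounded in $H^{-N}$ for large $N$, so (\ref{LY}) bounds
$\|\rho_n\|$ uniformly. In
\[
\rho_n-L^n\rho_0=\sum_{j<n}L^{n-1-j}(L_{u_j}-L)\rho_j ,
\]
each $(L_{u_j}-L)\rho_j$ has zero mass and weak norm $O(\epsilon)$. The sum is thus bounded by a
geometric series.

For (b), work with zero mass, let $\Pi$ project on the resonances of modulus $r$, and take $p$
so large that $\eta<r$. Choose $\eta<r_2<r_1<r$, with $r_1>re^{-\delta}$ and $r_2$ above the rest
of the spectrum. Choose an equivalent weak norm in which $L$ multiplies $x=\|\Pi v\|_-$ by at
least $r_1$ and $y=\|(1-\Pi)v\|_-$ by at most $r_2$. On the cone $y\le x$, $\|v\|\le Dx$, one step
of $L_u$ gives
\[
x'\ge(r_1-CD\epsilon)x,\qquad y'\le(r_2+CD\epsilon)x,\qquad\|v'\|\le(\eta D+C)x .
\]
Take $D$ large and then $\epsilon$ small. The cone is then invariant, and $x'\ge re^{-\delta}x$.
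The cone has nonempty interior, so it contains a nonzero smooth $v$, which after scaling is
the difference of two ensembles. Approximating the components of $\Pi$ in the dual norm gives
finitely many smooth $\psi_i$ with $\max_i|\la\psi_i,v\ra|\ge cx$ on the cone. Hence one of the
two ensembles has ${\cal R}\le R_0+\delta$. In the volume preserving case we take the two to be
$\nu$, which is stationary, and $\nu+tv$ with $t$ small. This proves (b).

Theorem 4 also explains why the mechanism is efficient. A perturbation which is static,
periodic or otherwise fixed in advance guarantees only a gain that vanishes with its size,
however well it is optimised. A perturbation matched to the ensemble need only be as large
as the deviation it cancels, and this deviation tends to zero. The gain lies in the late
stage of mixing. By Theorem 1(b), the time after which a given average stays within $\delta$
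of its limit falls from order $R_0^{-1}\ln(1/\delta)$ to $o(\ln(1/\delta))$. Our proofs require
smooth ensembles and uniform hyperbolicity. They do not cover the Lorenz, H\'enon and chemical
attractors simulated in \cite{GA}.

In conclusion, on a generic hyperbolic attractor one parameter suffices to make mixing faster
than every exponential. The total parameter change can be arbitrarily small, the fraction of
time under control is zero, and the natural measure is preserved exactly. For geodesic flows on
hyperbolic surfaces the same procedure attains the best rate that controls of finite duration
can guarantee. It remains to find how much of this enhancement survives without uniform
hyperbolicity.

\newpage
\begin{center}{\large\bf Table Caption}\end{center}

\noindent Table I. Rates of mixing of a typical ensemble without control (Free) and with
controls of arbitrarily small amplitude (Cont.), as proved in the text. In the last row the
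lowest nonzero Laplace eigenvalue $\mu$ is below $\frac14$, and the fields are as in Theorem 3.

\begin{center}
\begin{tabular}{llcc}
\hline
System & Control & Free & Cont.\\
\hline
Generic hyperbolic attractor & one burst & $-\ln r$ & $\ge$ any given $R$\\
 & repeated bursts & $-\ln r$ & $\infty$\\
Circle map & $2k$ kicks & $-\ln|a|$ & $\ge-(k+1)\ln|a|$\\
 & repeated bursts & $-\ln|a|$ & $\infty$\\
Geodesic flow & one burst & $\frac12-(\frac14-\mu)^{1/2}$ & $\frac12$\\
\hline
\end{tabular}
\end{center}

\end{document}
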